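\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ser}[1]{K\langle\!\langle #1\rangle\!\rangle}
\newcommand{\pol}[1]{K\langle #1\rangle}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\Res}{\mathsf{Res}}
\newcommand{\rd}{\mathsf{read}}
\newcommand{\red}{\mathsf{red}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\eoi}{{\dashv}}

\title{Finiteness of Minimal Automata: a Division Ring Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper is about deciding whether the minimal automaton of a behaviour is
finite, when the behaviour is given by a deterministic machine with a stack.
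For languages this is the regularity problem, solved by Stearns in 1967. We
solve it for weights in a field and for word outputs.

Three results are proved.
a) For a deterministic pushdown automaton with multilinear weights over any
field, the minimal weighted automaton has either infinite or at most
exponential dimension. One can decide which, and compute it in the second case.
b) It is decidable whether a deterministic pushdown transducer computes a
subsequential function, in which case Choffrut's minimal transducer can be
constructed. It is also decidable whether it computes a rational function.
c) With quadratic instead of multilinear weights, finiteness is undecidable.
\end{abstract}

\section{Introduction}

Minimal automata have long been known to exist beyond the case of languages.
Sch\"utzenberger~\cite{Sch61} constructed them for weights in a field, and
Choffrut~\cite{Cho03} for transducers that output words. Colcombet and
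Petri\c{s}an~\cite{CP20} showed that these are instances of one construction:
an automaton is a functor into a category of outputs, and the minimal automaton
is the image of the morphism from the initial automaton to the final one.

This construction applies to every behaviour, and its result is usually
infinite. It is finite exactly when the behaviour can be implemented by a
finite-state device. So, when a behaviour is described by a more powerful
machine, minimization begins with a decision problem: \emph{is the minimal
automaton finite?} For the languages of deterministic pushdown automata,
Stearns~\cite{Ste67} and Valiant~\cite{Val75} showed how to decide this. Here we
do so for the two other categories of outputs in which word automata are
minimized in~\cite{CP20}: vector spaces, and the Kleisli category of
subsequential transducers.

The Boolean theorem does not answer these questions. Consider a transducer on
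inputs $a^nb^m$ that pushes the $a$'s silently. It emits $xx$ for every $b$ that
pops an $a$, and $x$ for every other $b$. At the end of the input it pops the
remaining $a$'s, emitting $x$ for each. This transducer uses an unbounded stack,
but it computes $x^{n+m}$, which needs no stack. If $xx$ is replaced by $x$, the
domain and the runs are unchanged, but the result is $x^{\max(n,m)}$, which no
finite transducer computes. The answer thus depends on identities between the
outputs of unrelated runs.

Our first result (Theorem~\ref{thm:linear}) concerns deterministic pushdown
automata in which every rule carries a multilinear map. We show that the minimal
weighted automaton of such a machine, if finite, has exponentially bounded
dimension, and that finiteness can be decided with exponentially many field
operations. The proof uses no pumping. The residuals of the machine are spanned
by products of finitely many matrices whose entries are noncommutative power
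series. If they span a space of finite dimension, then some power of an explicit
ideal contributes nothing to this space. Power series embed in a division ring,
and counting dimensions over that ring bounds the exponent.

Our second result (Theorem~\ref{thm:trans}) concerns deterministic pushdown
transducers, which may even reorder their output. We decide whether the stack can
be removed, both when the target is a subsequential transducer and when it is a
nondeterministic one. The proof changes the category of outputs. We encode words
as matrices, remove the stack using the first result, and recognize the two
classes of functions from the geometry of the resulting weighted automaton.

Section~\ref{sec:poly} shows that multilinearity cannot be dropped.

\paragraph{Related work.}
To our knowledge, Theorems~\ref{thm:linear} and~\ref{thm:trans} are new already
for scalar weights and for classical deterministic pushdown transducers. The
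closest results are those of Stearns and Valiant, and we keep their plan: bound
the size of a finite equivalent, then test candidates. Filiot, Gauwin, Reynier
and Servais~\cite{FGRS19} study evaluation in bounded memory. They note that it
is undecidable for nondeterministic pushdown transducers, and decide it for
visibly pushdown transducers on well-nested words, where it forces the stack
height to be bounded. The same authors decide whether a two-way finite transducer
has a one-way equivalent~\cite{FGRS13}. Ganty and Guti\'errez~\cite{GG18} treat
rationality of weighted grammars when the letters commute.

Representing a stack by a product of matrices of series is central to
S\'enizergues's work on equivalence~\cite{Sen99,Sen01}. We do not use his
theorems; an equivalence test only recognizes the positive instances of our
problems. The idea of counting dimensions over a division ring in automata theory
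is due to Harju and Karhum\"aki~\cite{HK91}, who applied it to the equivalence of
multitape automata.

Section~\ref{sec:trans} relies on the computability of the linear hull, proved by
Bell and Smertnig~\cite{BS23}. This invariant also underlies the glued vector
spaces of~\cite{CP17}. Our test for subsequentiality adapts Bell and Smertnig's
test for determinism. Our test for rationality follows Reutenauer and
Sch\"utzenberger~\cite{RS91} in looking for a look-ahead that works whenever any
does.

\section{Pushdown Automata with Linear Outputs}

This section recalls what the minimal automaton is over a field, and then
introduces the machines that we wish to minimize.

\subsection{Minimal automata in vector spaces}

Let $K$ be a field and $A$ a finite alphabet. A \emph{series} is a function
$f\colon A^*\to K$, also written $\sum_w f(w)\,w$. Series form a ring $\ser{A}$,
whose product extends concatenation. The \emph{order} of $f$ is the least length
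of a word $w$ with $f(w)\neq0$, and is infinite for $f=0$. The \emph{residual} of
$f$ by $u$ is the series $u^{-1}f\colon v\mapsto f(uv)$.

The initial automaton for $f$ has the words as a basis, and the final one has
state space $\ser A$. The morphism between them sends $u$ to $u^{-1}f$. The
minimal automaton therefore has state space
\[
  \Res(f)=\operatorname{span}_K\{u^{-1}f\mid u\in A^*\},
\]
see~\cite{CP20}. We call its dimension the \emph{rank} of $f$, and we call $f$
\emph{rational} if its rank is finite. The rank is the least dimension of a
\emph{weighted automaton} for $f$, that is, of a row $\alpha$, a morphism $\mu$
from $A^*$ to square matrices and a column $\beta$ with $f(w)=\alpha\mu(w)\beta$.
Two distinct series of rank at most $r$ differ on a word of length less than
$2r$. These facts can be found in~\cite{BR11}.

\subsection{Linear pushdown automata}

A machine has two parts: a control, which operates the stack, and an
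interpretation of the rules of the control. Let $\eoi\notin A$ be an end marker.

\begin{defi}[control]
A \emph{control} consists of finite sets $Q$ of states and $\Gamma$ of stack
symbols, an initial configuration $(q_0,\gamma_0)\in Q\times\Gamma$, and a finite
set $R$ of \emph{rules}
\[
  (p,\gamma)\xrightarrow{\;x\;}(p',\gamma_1\cdots\gamma_k),
  \qquad x\in A\cup\{\eoi,\varepsilon\},\quad k\in\{0,1,2\}.
\]
Such a rule reads $x$ and replaces the top symbol $\gamma$ by
$\gamma_1\cdots\gamma_k$, with $\gamma_1$ on top. Its \emph{arity} is $k$. A
\emph{run} $\pi$ from a configuration is a sequence of rules that can be applied
in turn, and $\rd(\pi)$ is the word that it reads. It is \emph{accepting} if it
starts from $(q_0,\gamma_0)$ and empties the stack. We require the control to be
\begin{enumerate}
\item \emph{deterministic}: two distinct rules with the same left-hand side read
  distinct letters, and neither reads $\varepsilon$;
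\item \emph{complete}: the words read by accepting runs are exactly those of
  $A^*\eoi$.
\end{enumerate}
\end{defi}

Determinism will be used through the following observation.

\begin{lem}\label{lem:prefix}
Let $\pi,\pi'$ be runs from the same configuration. If $\pi'$ empties the stack
and $\rd(\pi)$ is a prefix of $\rd(\pi')$, then $\pi$ is a prefix of $\pi'$.
\end{lem}
\begin{proof}
If neither run is a prefix of the other, then at their first difference they read
distinct letters at the same position, which is excluded. Nor can $\pi'$ be a
proper prefix of $\pi$, since no rule applies to the empty stack.
\end{proof}

A \emph{block} of \emph{type} $(p,\gamma,q)$ is a run from $(p,\gamma)$ to
$(q,\varepsilon)$. By Lemma~\ref{lem:prefix}, at most one block from $(p,\gamma)$
reads a given word. No block is a proper prefix of another. Every block factors
uniquely as $\rho\,t_1\cdots t_k$, where $\rho$ is a rule of arity $k$ and $t_i$
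is the block that pops $\gamma_i$. Blocks can thus be evaluated like trees.

\begin{defi}[linear pushdown automaton]\label{def:lpa}
A \emph{linear pushdown automaton} is a control together with a nonzero
finite-dimensional $K$-vector space $V$, a linear form $\lambda\colon V\to K$,
and a $k$-linear map $\sem\rho\colon V^k\to V$ for every rule $\rho$ of arity $k$
(a vector, if $k=0$). The \emph{value} of a block is defined by
\[
  \sem{\rho\,t_1\cdots t_k}=\sem\rho(\sem{t_1},\dots,\sem{t_k}).
\]
The automaton computes the series $f(w)=\lambda(\sem{t})$, where $t$ is the
accepting run that reads $w\eoi$.
\end{defi}

\begin{rem}
Completeness is no restriction, since rejection is expressed by the value~$0$. A
deterministic pushdown automaton that may block or loop is completed in
polynomial time by the usual construction~\cite[Chapter~10]{HU79}: failing runs
are sent to a sink, which reads the rest of the input and empties the stack. We
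give the zero map to the rules of the sink.
\end{rem}

\begin{exa}
Different choices of $V$ give different classical models.
\begin{enumerate}
\item With $V=K$ and $\sem\rho(x_1,\dots,x_k)=c_\rho x_1\cdots x_k$, we obtain
  deterministic pushdown automata with weights $c_\rho$ on their rules. They
  include the characteristic series of deterministic context-free languages, and
  weighted or probabilistic LR grammars.
\item The same formula in a matrix algebra $V$ describes a finite weighted
  automaton that reads the run of a deterministic pushdown automaton.
\item Consider a nondeterministic weighted pushdown automaton that pushes and
  pops in step with the control, such as a weighted visibly pushdown automaton.
  We let $V$ have one coordinate for each of its own types $(p,\gamma,q)$. This
  coordinate holds the total weight of its runs of that type along the block.
\end{enumerate}
\end{exa}

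\section{Minimization of Linear Pushdown Automata}\label{sec:linear}

Throughout this section we fix a linear pushdown automaton computing a series
$f$, and we set
\[
  s=|Q|^2\,|\Gamma|\dim V,\qquad m=(s+1)\,|R|,\qquad b=(s^2m)^s .
\]

\begin{thm}\label{thm:linear}
The rank of $f$ is either infinite or at most $b$. One can decide which case
holds, and compute the minimal weighted automaton of $f$ in the second case, in a
number of steps polynomial in $b$. Here a field operation or an equality test in
$K$ counts as one step.
\end{thm}

The proof has three ingredients:
\begin{enumerate}
\item a gap for the dimension of a space spanned by products of matrices of
  series (Section~\ref{sec:gap});
\item a description of the residuals of $f$ by such products
  (Section~\ref{sec:res});
\item a search for a finite automaton within the bound (Section~\ref{sec:algo}).
\end{enumerate}

\subsection{A gap lemma}\label{sec:gap}

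We use the Mal'cev--Neumann theorem~\cite{Neu49}: if a group has a total order
invariant under left and right multiplication, then its formal $K$-linear
combinations with well-ordered support form a division ring. The free group on a
finite alphabet $X$ has such an order. Comparing exponent sums first, and using
this order to break ties, gives another such order, in which $X^*$ is well
ordered. Hence \emph{$\ser X$ is a subring of a division ring $D$}.

\begin{lem}\label{lem:gap}
Let $s\ge1$ and $m\ge2$, and let $\Theta$ be a set with at most $m$ elements. Let
$y$ be a row, $z$ a column, and $N_\theta$ ($\theta\in\Theta$) square matrices,
all of size $s$ with entries in $\ser X$. If the space
\[
  W=\operatorname{span}_K
  \{\,yN_{\theta_1}\cdots N_{\theta_n}z\mid n\ge0,\ \theta_i\in\Theta\,\}
\]
has finite dimension, then its dimension is at most $(s^2m)^s$.
\end{lem}

\begin{proof}
Extend $\theta\mapsto N_\theta$ to an algebra morphism $N$ on the algebra
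$\pol\Theta$ of noncommutative polynomials. Then $W$ is the image of the linear
map $p\mapsto yN(p)z$. Let $I$ be the set of those $p$ for which all entries of
$N(p)$ have constant term zero. It is the kernel of an algebra morphism
$\pol\Theta\to K^{s\times s}$. So it is a two-sided ideal of codimension at most
$s^2$, and $1\notin I$.

We first show that $yN(p)z=0$ for all $p$ in some power of $I$. The subspaces of
$W$ formed by the series of order at least $\ell$ decrease with $\ell$ and have
zero intersection. As $W$ has finite dimension, they are zero from some
$\ell\geq s$ on. For $p\in I^\ell$, all entries of $N(p)$ have order at least
$\ell$. So has $yN(p)z$, which lies in $W$ and is therefore zero.

Next we lower the exponent from $\ell$ to $s$. Regard the columns of size $s$ over
$D$ as a right $D$-vector space. Multiplication on the left by $y$, or by a matrix
$N(p)$, is $D$-linear. Let $U_j$ be the $D$-subspace spanned by the columns
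$N(p)z$ with $p\in I^j$, where $I^0=\pol\Theta$. Then
\[
  U_0\supseteq U_1\supseteq U_2\supseteq\cdots
  \qquad\text{and}\qquad
  U_{j+1}=\sum_{p\in I}N(p)\,U_j .
\]
By the second formula, the chain is constant as soon as two consecutive terms
agree. Since $\dim_DU_0\le s$, we get $U_s=U_\ell$. Now $y$ vanishes on $U_\ell$,
so it vanishes on $U_s$. Thus
\begin{equation}\label{eq:kill}
  yN(p)z=0\qquad\text{for all }p\in I^s .
\end{equation}

It remains to bound the codimension of $I^s$. Write $\pol\Theta=C\oplus I$ with
$1\in C$. Let $G\subseteq I$ be spanned by the $I$-components of the products
$c\theta$, for $c\in C$ and $\theta\in\Theta$. Then $\dim C\le s^2$ and
$\dim G\le s^2m$. The space $C+G\,\pol\Theta$ contains $1$ and is closed under
right multiplication by $\Theta$, so it is all of $\pol\Theta$. Iterating,
\[
  \pol\Theta=C+GC+\dots+G^{s-1}C+G^s\,\pol\Theta .
\]
The last summand lies in $I^s$. By~\eqref{eq:kill},
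\[
  \dim W\le s^2\sum_{j<s}(s^2m)^j\le 2s^2(s^2m)^{s-1}\le(s^2m)^s.\qedhere
\]
\end{proof}

Notice that the entries of the matrices are arbitrary series. We never need to
know which identities hold between them.

\subsection{Residuals as products of matrices}\label{sec:res}

We now work with series over $X=A\cup\{\eoi\}$, and we begin by recording types
together with values. Let $E$ be the direct sum of one copy of $V$ for each type
$(p,\gamma,q)$. We identify $E$ with the space of rows of size $s$ over $K$. The
\emph{typed value} $[t]\in E$ of a block $t$ is $\sem t$, placed in the summand of
the type of $t$.

A rule $\rho\colon(p,\gamma)\xrightarrow{x}(p_0,\gamma_1\cdots\gamma_k)$ induces a
$k$-linear map $[\rho]\colon E^k\to E$. If each $x_i$ lies in a summand
$(p_{i-1},\gamma_i,p_i)$, then $[\rho](x_1,\dots,x_k)$ is
$\sem\rho(x_1,\dots,x_k)$, placed in the summand $(p,\gamma,p_k)$. On all other
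tuples of summands $[\rho]$ is zero. So, for arbitrary blocks $t_1,\dots,t_k$,
\begin{equation}\label{eq:typed}
  [\rho]([t_1],\dots,[t_k])=
  \begin{cases}
    [\rho\,t_1\cdots t_k]&\text{if $\rho\,t_1\cdots t_k$ is a block,}\\
    0&\text{otherwise.}
  \end{cases}
\end{equation}
Let $z$ be the column of the linear form on $E$ that equals $\lambda$ on the
summands $(q_0,\gamma_0,q)$ and is zero on the others. Define the row of series
\[
  y=\sum_{t\text{ block}}\rd(t)\,[t].
\]
This sum makes sense because each word is read by finitely many blocks.

A \emph{step} is a sequence of rules of one of the three forms below. To each step
$\theta$ we attach a matrix $N_\theta$ over $\ser X$, specified by its action on
rows $x\in E$:
\[
\begin{array}{lll}
  \theta=\rho,&\rho\text{ of arity }1:& xN_\theta=[\rho](x),\\[3pt]
  \theta=\rho\,t,&\rho\text{ of arity }2,\ t\text{ a block}:&
      xN_\theta=[\rho]([t],x),\\[3pt]
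  \theta=\rho,&\rho\text{ of arity }2:&
      xN_\theta=\sum_{t\text{ block}}\rd(t)\,[\rho](x,[t]).
\end{array}
\]
A step of the third form leaves a symbol waiting on the stack, and its matrix sums
over all the ways of popping that symbol later.

\begin{lem}\label{lem:steps}
Every run from a configuration $(p,\gamma)$ that does not empty the stack is a
concatenation of steps.
\end{lem}
\begin{proof}
We use induction on the length of the run. A nonempty run of this kind starts with
a rule $\rho$ of arity $1$ or $2$, with right-hand side $(p',\gamma_1)$ or
$(p',\gamma_1\gamma_2)$. If $\rho$ is followed by a block $t$, then $\rho$ has
arity $2$, and we take $\rho\,t$ as the first step. What remains is a run from
some $(q,\gamma_2)$ that does not empty the stack. Otherwise we take $\rho$ as the
first step, and what remains is such a run from $(p',\gamma_1)$.
\end{proof}

\begin{lem}\label{lem:product}
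Let $\theta_1,\dots,\theta_n$ be steps and let $\pi=\theta_1\cdots\theta_n$. Then
\[
  yN_{\theta_n}\cdots N_{\theta_1}z=
  \begin{cases}
    \rd(\pi)^{-1}(f\eoi)&\text{if $\pi$ is a run from $(q_0,\gamma_0)$,}\\
    0&\text{otherwise.}
  \end{cases}
\]
\end{lem}
\begin{proof}
We show by induction on $n$ that
\begin{equation}\label{eq:sum}
  yN_{\theta_n}\cdots N_{\theta_1}
  =\sum_{\pi'\,:\,\pi\pi'\text{ is a block}}\rd(\pi')\,[\pi\pi'].
\end{equation}
For $n=0$ this is the definition of $y$. For $n>0$, put
$\pi_1=\theta_2\cdots\theta_n$. Every prefix of a concatenation of steps changes
the stack height by a nonnegative amount, so no prefix of $\pi_1$ is a block.
Hence, according to the form of $\theta_1$, the blocks that begin with $\pi$ are
the blocks
\[
  \rho\,t',\qquad \rho\,t\,t',\qquad\text{or}\qquad\rho\,t'\,t'',
\]
in which $t'$ is a block beginning with $\pi_1$ and $t''$ is any block. In each
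case, multiplying the formula for $\pi_1$ on the right by $N_{\theta_1}$ and
applying~\eqref{eq:typed} gives the formula for~$\pi$.

Multiplying~\eqref{eq:sum} by $z$ gives the sum of the terms
$\lambda(\sem{\pi\pi'})\,\rd(\pi')$ over the accepting runs $\pi\pi'$. There is no
such run if $\pi$ is not a run from $(q_0,\gamma_0)$. Otherwise, by
Lemma~\ref{lem:prefix}, these are exactly the accepting runs that read a word
beginning with $\rd(\pi)$.
\end{proof}

There are infinitely many steps, but $N_{\rho t}$ depends linearly on $[t]$. Choose
at most $s$ blocks whose typed values span the typed values of all blocks. Let
$\Theta$ consist of the steps of the first and third forms, and of the steps
$\rho\,t$ in which $t$ is a chosen block. Then $|\Theta|\le m$, and the matrix of
any step is a $K$-linear combination of matrices of steps in $\Theta$. Let $W$ be
the space of Lemma~\ref{lem:gap} for these data.

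\begin{lem}\label{lem:sandwich}
We have $\Res(f)\eoi\subseteq W\subseteq\Res(f)\eoi+K$.
\end{lem}
\begin{proof}
The residual of $f\eoi$ by a word $u\in A^*$ is $(u^{-1}f)\eoi$. Its residual by a
word containing $\eoi$ is a scalar. With Lemma~\ref{lem:product}, this gives the
second inclusion.

For the first, let $u\in A^*$. Let $\pi$ be the part of the accepting run on
$u\eoi$ that precedes the rule reading $\eoi$. By Lemma~\ref{lem:steps} it is a
concatenation of steps $\theta_1\cdots\theta_n$, and by Lemma~\ref{lem:product} we
have $(u^{-1}f)\eoi=yN_{\theta_n}\cdots N_{\theta_1}z$. Expanding each matrix over
$\Theta$ shows that this series lies in $W$.
\end{proof}

Suppose that $f$ has finite rank. Then $W$ has finite dimension by the second
inclusion, so $\dim W\le b$ by Lemma~\ref{lem:gap}. By the first inclusion, the
rank of $f$ is at most $b$. This is the first assertion of
Theorem~\ref{thm:linear}.

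\subsection{Computing the minimal automaton}\label{sec:algo}

To test candidates we use the usual saturation procedure for weighted tree
automata, which goes back to Seidl~\cite{Sei90}.

\begin{lem}\label{lem:tests}
Given a weighted automaton of dimension $n$ for a series $g$, and an integer
$\ell$, each of the following tasks takes a number of steps polynomial in $n$,
$\ell$, $s$ and $|R|$:
\begin{enumerate}
\item deciding whether $f=g$;
\item finding a word of length at most $\ell$ on which $f$ and $g$ differ, if
  there is one;
\item computing $f(w)$ for a word $w$ of length at most $\ell$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $g(w)=\alpha\mu(w)\beta$, and let $\mu(\eoi)$ be the identity. Keep the
control, and replace $V$ by $V\oplus K^{n\times n}$. A rule that reads $x$ acts as
before on the first components, and by
$(M_1,\dots,M_k)\mapsto\mu(x)M_1\cdots M_k$ on the second. With the form
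$(v,M)\mapsto\lambda(v)-\alpha M\beta$, this is a linear pushdown automaton for
$f-g$. We use the notation of Section~\ref{sec:res} for this automaton.

By~\eqref{eq:typed}, the typed values span the least subspace of $E$ closed under
all the maps $[\rho]$. We find a basis of it by applying the maps $[\rho]$ to the
vectors found so far, and keeping each result that is linearly independent of
them. At most $\dim E$ vectors are kept, and all are typed values of blocks. Then
$f=g$ if and only if $z$ vanishes on this basis.

For the second task, do the same separately for the blocks that read
$0,1,\dots,\ell+1$ letters, and store with each basis vector the word read by its
block. The third task is dynamic programming. For each pair $(p,\gamma)$ and each
position of $w\eoi$, we tabulate the block that starts there, if there is one, by
its typed value and its end position.
\end{proof}

Candidates are produced by the learning algorithm of Beimel et al.~\cite{BBBKV00}.
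This algorithm may ask for values of an unknown series of rank $r$, and may submit
weighted automata, receiving a counterexample whenever one is wrong. All the
automata that it submits have dimension at most $r$. It reaches a minimal
automaton in a number of steps polynomial in $r$, $|A|$ and the length of the
counterexamples.

We run it on $f$, answering its queries by Lemma~\ref{lem:tests} and using
counterexamples of length at most $2b$. If $f$ is rational, then $f$ and every
candidate have rank at most $b$. So every wrong candidate has such a
counterexample, and the algorithm succeeds within a known polynomial in $b$ (note
that $|A|\le|R|\le b$). If it exceeds this budget, or submits a wrong candidate
that has no short counterexample, we conclude that the rank is infinite. If it
succeeds, its answer has been checked by the first test of Lemma~\ref{lem:tests}.
Theorem~\ref{thm:linear} is proved.

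\begin{rem}
An exponential bound is unavoidable. With rules that replace $\gamma_i$ by
$\gamma_{i-1}\gamma_{i-1}$, a control of size $O(n)$ recognizes the single word
$a^{2^n}$, and the corresponding series has rank $2^n+1$.

Over the field with two elements, a series has finite rank exactly when it has
finitely many residuals. So Theorem~\ref{thm:linear} contains Stearns's theorem,
with a test in exponential time, and a doubly exponential bound $2^b$ on the
minimal deterministic automaton, as in~\cite{Val75}.
\end{rem}

Over a number field, it is decidable whether a weighted automaton has a
deterministic equivalent, and whether it has an unambiguous one~\cite{BS23}.
Applying these tests after Theorem~\ref{thm:linear} gives the following.

\begin{cor}
Over a number field, it is decidable whether a linear pushdown automaton is
equivalent to a deterministic finite weighted automaton, and whether it is
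equivalent to an unambiguous one.
\end{cor}

\section{Choffrut's Minimization for Pushdown Transducers}\label{sec:trans}

We turn to machines that output words over a finite alphabet $B$.
Section~\ref{sec:model} describes them and states the result.
Section~\ref{sec:encode} passes to vector spaces, where the stack is removed. The
last two subsections return to transducers.

\subsection{Pushdown transducers and finite transducers}\label{sec:model}

\begin{defi}
A \emph{pushdown transducer} with $d\geq1$ registers is a control in which every
rule is either \emph{failing} or has an \emph{update}. An update for a rule of
arity $k$ is a $d$-tuple of words over $B$ and the variables $x_{ij}$, for
$1\le i\le k$ and $1\le j\le d$. Each variable occurs at most once in the whole
tuple.

A block $\rho\,t_1\cdots t_k$ without failing rules has a value in $(B^*)^d$,
obtained from the update of $\rho$ by substituting for $x_{ij}$ the $j$-th
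component of the value of $t_i$. The transducer computes the partial function
$f\colon A^*\rightharpoonup B^*$ that maps $w$ to the first component of the value
of the accepting run on $w\eoi$. It is undefined if this run uses a failing rule.
\end{defi}

Classical deterministic pushdown transducers with an end marker are the case of
one register and updates of the form $o_\rho\,x_{11}\cdots x_{k1}$, where
$o_\rho\in B^*$ is the word emitted by $\rho$.

We recall the two classes of finite-state functions. A function is
\emph{subsequential} if it is computed by a deterministic finite automaton that
emits a word initially, on each transition, and in each accepting state. For a
partial function $L\colon A^*\rightharpoonup B^*$ with nonempty domain, let
$\red(L)$ be obtained by deleting the longest common prefix of its values. Write
again $u^{-1}f$ for $v\mapsto f(uv)$, and call $u$ \emph{live} if this function
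has nonempty domain. The minimal transducer of $f$ has the set of states
\[
  \{\red(u^{-1}f)\mid u\text{ is live}\},
\]
and $f$ is subsequential if and only if this set is finite~\cite{Cho03,CP20}.

A function is \emph{rational} if it is computed by a nondeterministic one-way
finite transducer, which can then be taken unambiguous~\cite{Ber79}. We will use
an equivalent description. A \emph{look-ahead} is a map $c$ from $A^*$ to a finite
set such that $c(av)$ depends only on the letter $a$ and on $c(v)$. The annotated
word $w^c$ is obtained by pairing each letter of $w$ with the value of $c$ on the
suffix that follows it. Let $f^c$ map $w^c$ to $f(w)$, and be undefined on
incorrectly annotated words. By the theorem of Elgot and Mezei~\cite{EM65,Ber79},
\emph{$f$ is rational if and only if $f^c$ is subsequential for some
look-ahead~$c$}.

\begin{thm}\label{thm:trans}
Given a pushdown transducer computing $f$, one can decide
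\begin{enumerate}
\item whether $f$ is subsequential, and if so compute its minimal transducer;
\item whether $f$ is rational, and if so compute a finite transducer for it.
\end{enumerate}
\end{thm}

\subsection{From words to vector spaces}\label{sec:encode}

Fix an injective morphism $h$ from the free group on $B$ to
$\mathrm{SL}_2(\mathbb Z)$. For instance, the matrices
$S=\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and
$T=\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$ generate a free
group, and we may send the $i$-th letter to $S^iTS^{-i}$. For a partial function
$f\colon A^*\rightharpoonup B^*$, put
\[
  F(w)=\begin{cases}
    h(f(w))&\text{if $f(w)$ is defined,}\\
    0&\text{otherwise.}
  \end{cases}
\]
A \emph{presentation} of $f$ consists of $\alpha\in\QQ^{2\times n}$, a morphism
$\mu\colon A^*\to\QQ^{n\times n}$ and $\beta\in\QQ^{n\times2}$, such that
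$F(w)=\alpha\mu(w)\beta$ for all $w$ and the columns of the matrices $\mu(v)\beta$
span $\QQ^n$. The last condition can always be achieved by restricting to the span
of these columns.

\begin{lem}\label{lem:present}
Every rational function has a presentation. Given a pushdown transducer, one can
decide whether its function has a presentation, and compute one if so.
\end{lem}
\begin{proof}
A presentation exists if and only if the four entries of $F$ are rational series,
and it is obtained from the direct sum of four weighted automata for them. If $f$
is computed by an unambiguous finite transducer, we get such automata by replacing
each output word by its image under $h$.

For the second assertion, by Theorem~\ref{thm:linear} it suffices to compute each
entry of $F$ by a linear pushdown automaton. Encode a word $o$ by $(h(o),1)$ in the
algebra $H=\QQ^{2\times2}\times\QQ$. Encode a $d$-tuple of words by the tensor
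product of their encodings, in $V=H^{\otimes d}$. Concatenation is the product of
$H$, and discarding a register is the linear map $H\to\QQ$ onto the second factor.
Since every variable is used exactly once or discarded, an update becomes a map
$H^{kd}\to V$ that is linear in each argument. It therefore induces a $k$-linear
map $V^k\to V$. Failing rules receive the zero map. The final linear form takes
the required entry of the first register and discards the others.
\end{proof}

If there is no presentation, both questions of Theorem~\ref{thm:trans} have a
negative answer. The converse fails: word reversal has a presentation, obtained by
transposing matrices, and it is not rational. From now on $f$ is any function
given by a presentation $(\alpha,\mu,\beta)$.

We need one more tool. Consider the orbit of a vector under the monoid generated by
finitely many endomorphisms of a finite-dimensional $\QQ$-vector space. Its
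\emph{linear hull} is the least finite union of subspaces that contains it. The
maximal subspaces in the hull are its \emph{components}. Bell and
Smertnig~\cite{BS23} proved that the components are computable from the vector and
the endomorphisms. Over $\QQ$, a subspace contained in a finite union of subspaces
is contained in one of them. Consequently:
\begin{equation}\label{eq:hull}
  \text{if finitely many subspaces cover the orbit, each component lies in one of
  them.}
\end{equation}

\subsection{Finiteness of the minimal transducer}

The states of the minimal transducer can be read off a presentation.

\begin{lem}\label{lem:rows}
For live words $u$ and $u'$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\red(u^{-1}f)=\red(u'^{-1}f)$;
\item[(b)] there is $P\in\mathrm{GL}_2(\QQ)$ with $F(uv)=P\,F(u'v)$ for all $v$;
\item[(c)] $\alpha\mu(u)$ and $\alpha\mu(u')$ have the same row space.
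\end{enumerate}
This row space has dimension $2$. If $u$ is not live, then $\alpha\mu(u)=0$.
\end{lem}
\begin{proof}
A matrix $M\in\QQ^{2\times n}$ is determined by the products $M\mu(v)\beta$. Hence
$\alpha\mu(u)=0$ if $u$ is not live, and the identity in (b) is equivalent to
$\alpha\mu(u)=P\alpha\mu(u')$. If $u$ is live, some $\alpha\mu(u)\mu(v)\beta$ is
invertible, so $\alpha\mu(u)$ has rank $2$. It follows that (b) and (c) are
equivalent.

If (a) holds and $o,o'$ are the two deleted prefixes, then (b) holds with
$P=h(o)h(o')^{-1}$. Conversely, assume (b). Then $L=\red(u^{-1}f)$ and
$L'=\red(u'^{-1}f)$ have the same domain. Since $h$ is injective, the element
$L(v)L'(v)^{-1}$ of the free group is the same for all $v$ in this domain. Its
reduced form is $o_1o_2^{-1}$ with $o_1,o_2\in B^*$. Now $o_1o_2^{-1}L'(v)=L(v)$
contains no inverse letter, so $o_2$ is a prefix of every $L'(v)$, and hence is
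empty. Then $o_1$ is a prefix of every $L(v)$, and is empty too. Thus $L=L'$.
\end{proof}

\begin{lem}\label{lem:seq}
The function $f$ is subsequential if and only if, for each component $Z$ of the
linear hull of $\{\alpha\mu(u)\mid u\in A^*\}\subseteq\QQ^{2\times n}$, the rows
of all the matrices in $Z$ together span a space of dimension at most $2$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:rows}, $f$ is subsequential if and only if the matrices
$\alpha\mu(u)$ have finitely many row spaces. Suppose that they do. For each such
row space, the matrices with both rows in it form a subspace of $\QQ^{2\times n}$.
These subspaces cover the orbit, and the condition follows from~\eqref{eq:hull}.

Conversely, assume the condition. A nonzero $\alpha\mu(u)$ has rank $2$, so its
row space is the span of the rows of any component that contains it. There are
finitely many components.
\end{proof}

The condition of Lemma~\ref{lem:seq} is decidable. When it holds, we enumerate
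subsequential transducers until we find one that computes $f$. Each comparison is
an equivalence test between weighted automata, because $h$ is injective. We then
apply Choffrut's minimization algorithm~\cite{Cho03}. This proves the first part
of Theorem~\ref{thm:trans}.

\subsection{A look-ahead from the linear hull}

For the second part we exhibit one look-ahead that works whenever any does. We use
the linear hull of the other orbit,
$\{\mu(v)\beta\mid v\in A^*\}\subseteq\QQ^{n\times2}$.

For a letter $a$, the preimages of the components under $M\mapsto\mu(a)M$ cover
this orbit. So, by~\eqref{eq:hull}, for each component $Z$ we can choose a
component $a\cdot Z$ that contains $\mu(a)Z$. Let $c(\varepsilon)$ be a component
that contains $\beta$, and put $c(av)=a\cdot c(v)$. This is a computable
look-ahead, and
\begin{equation}\label{eq:in}
  \mu(v)\beta\in c(v)\qquad\text{for all }v\in A^*.
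\end{equation}

\begin{lem}\label{lem:rat}
The function $f$ is rational if and only if $f^c$ is subsequential.
\end{lem}
\begin{proof}
If $f^c$ is subsequential, then $f$ is rational by the theorem of Elgot and Mezei.
Conversely, suppose that $f^{c'}$ is computed by a subsequential transducer
$\mathcal S$ for some look-ahead $c'$. We complete $\mathcal S$ with a rejecting
sink.

The annotation of the prefix $u$ in $(uv)^{c'}$ depends only on $u$ and on
$e=c'(v)$. Let $q_e(u)$ be the state that $\mathcal S$ reaches on this annotated
prefix, and let $o_e(u)$ be the output produced so far. For each value $e$ of
$c'$, consider the subspace
\[
  S_e=\{M\in\QQ^{n\times2}\mid
  h(o_e(u))^{-1}\alpha\mu(u)M=h(o_e(u'))^{-1}\alpha\mu(u')M
  \text{ whenever }q_e(u)=q_e(u')\}.
\]
If $c'(v)=e$, then $\mu(v)\beta\in S_e$. Indeed, both sides then encode the output
of $\mathcal S$ on $v^{c'}$ from the common state, or are both zero. So the spaces
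$S_e$ cover the orbit. By~\eqref{eq:hull}, each component $Z$ lies in some
$S_{e(Z)}$.

Now take a nonempty word that is live for $f^c$. It is determined by its
underlying word $u\in A^*$ and by the component $Z$ that annotates its last
letter. Its residual can be defined only on words $v^c$ with $c(v)=Z$, and on
these it is given by $f(uv)$. Take two such words, with underlying words $u,u'$
and the same $Z$. Put $e=e(Z)$, and suppose that $q_e(u)=q_e(u')$. For every $v$
with $c(v)=Z$, we have $\mu(v)\beta\in S_e$ by~\eqref{eq:in}, and therefore
\[
  F(uv)=h(o_e(u))\,h(o_e(u'))^{-1}\,F(u'v).
\]
This is condition (b) of Lemma~\ref{lem:rows} for the function $f^c$. The proof
that (b) implies (a) applies to any partial function, so the two words lead to the
same state of the minimal transducer of $f^c$. There are finitely many pairs
$(Z,q_{e(Z)}(u))$, so this transducer is finite.
\end{proof}

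The correctly annotated words form a regular language. Taking the product of the
presentation of $f$ with a deterministic automaton for this language, and
restricting as before, gives a presentation of $f^c$. So Lemma~\ref{lem:seq}
decides the condition of Lemma~\ref{lem:rat}. When it holds, we compute a
subsequential transducer for $f^c$, and obtain a finite transducer for $f$ by
guessing the annotation. This ends the proof of Theorem~\ref{thm:trans}.

\section{Polynomial Outputs}\label{sec:poly}

One may ask whether the maps in Definition~\ref{def:lpa} could be polynomial
rather than multilinear. Even without a stack this gives the \emph{polynomial
automata} of Benedikt, Duff, Sharad and Worrell~\cite{BDSW17}, up to reversing the
input, which preserves rank. Such an automaton holds a vector of rational numbers,
updates it by a polynomial map for each letter, and outputs a linear form of it.
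Equivalence of polynomial automata is decidable~\cite{BDSW17}. The encoding of
counters used for the lower bound in that paper shows that finiteness is not.

\begin{thm}
It is undecidable whether a polynomial automaton with updates of degree at most
$2$ computes a series of finite rank.
\end{thm}
\begin{proof}
Consider a system with finitely many states and with counters over $\mathbb N$, in
which each transition increments, decrements or resets one counter. A decrement is
blocked at zero. It is undecidable whether finitely many configurations are
reachable from the initial one~\cite{DFS98}. We add to each state a loop that
decrements each counter. By monotonicity, every configuration that becomes
reachable is dominated by one that was reachable before, so the answer is
unchanged.

The polynomial automaton reads transitions. It has a register $c_i$ for each
counter, which undergoes the same operations as the counter. It also has a
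register $x_q$ for each state, initially $1$ for the initial state and $0$ for the
others. A transition from $q$ to $q'$ sets $x_{q'}$ to $x_qc_i$ if it decrements
counter $i$, using the old value of $c_i$, and to $x_q$ otherwise. It sets the
other state registers to $0$. The output is $f(w)=\sum_q x_q$. Thus $f(w)\ne0$ if
and only if $w$ is a run of the system.

If $u$ is not a run, then $u^{-1}f=0$. If it is, then $u^{-1}f$ is $f(u)$ times a
series that depends only on the configuration reached. So $f$ has finite rank if
finitely many configurations are reachable. Otherwise there are runs
$u_1,u_2,\dots$ that reach the same state with values $n_1<n_2<\cdots$ in some
counter. Let $\tau$ be the loop that decrements this counter at this state. Then
$f(u_i\tau^{n_j})\ne0$ if and only if $j\le i$. So the residuals $u_i^{-1}f$ are
linearly independent.
\end{proof}

\section{Conclusion}

We have shown that, for deterministic pushdown machines, finiteness of the minimal
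automaton is decidable in vector spaces and in the Kleisli category of
transducers, as it is in sets. All three cases follow from one lemma about
matrices of series.

Our method needs a deterministic control. Without one, the products of
Lemma~\ref{lem:product} are only summands of residuals, and they may span a space
of infinite dimension even when the series is rational. For arbitrary weighted
pushdown automata over a field the problem remains open. It is at least as hard as
their equivalence problem, itself open~\cite{FJKW14}: with fresh letters $\#,a,b$,
the series $(f-g)\,\#\sum_n a^nb^n$ is rational exactly when $f=g$.

We have not determined the complexity of the two problems in
Theorem~\ref{thm:trans}. We also leave open whether the pushdown transducers that
pass the test of Lemma~\ref{lem:present} are exactly those equivalent to two-way
finite transducers. This question is close to a conjecture of Boja\'nczyk, Lopez,
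Stefa\'nski and Yaghoubi~\cite{BLSY26}.

\end{document}
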